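\documentclass[10pt, a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Multifunction complex hypercontractivity via Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Kalantzopoulos characterized the inequality
\[
\E\, F\bigl(B(|T_{z_1}f_1(\xi_1)|,\dots,|T_{z_n}f_n(\xi_n)|)\bigr)
\le F\bigl(\E\, B(|f_1(\xi_1)|,\dots,|f_n(\xi_n)|)\bigr),
\]
for correlated Gaussian vectors $\xi_j$, by a pointwise condition on $F$ and $B$.
We give a short proof of their theorem. Once the inner expectation is replaced by
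a mean of independent copies, the two sides become Gaussian expectations of the
same function, and the classical Slepian--Kahane lemma compares them. The proof
needs no bounds on the derivatives of $F$ and $B$, and it also gives the real
version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{sharp Hausdorff--Young inequality} is equivalent to an estimate for the
Mehler transform in Gauss space,
\begin{equation}\label{beckner}
\|T_{\mathrm{i}\sqrt{p-1}}f\|_{q}\le\|f\|_{p},\qquad 1<p\le 2,\quad q=\frac{p}{p-1}.
\end{equation}
Beckner~\cite{Beckner} deduced it from a two-point inequality and the central
limit theorem, and Lieb~\cite{Lieb} reached it by studying maximizers of Gaussian
kernels. Janson~\cite{Janson} showed with It\^o calculus that a certain mixed norm
moves monotonically from one side of \eqref{beckner} to the other.
Hu~\cite{Hu} recast this argument in terms of heat semigroups, and Ivanisvili and
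Volberg~\cite{IV} identified the mixed norm as a limit of Beckner's induction; it is
now called the \emph{Beckner--Janson flow}. Qiu and Xiong~\cite{QX} recently used a
related flow to prove noncommutative sharp Hausdorff--Young inequalities.

Ivanisvili and Kalantzopoulos extended the method first to general functions in place
of the powers~\cite{IK1}, and then to several correlated test functions~\cite{IK}.
The result is their \emph{$FB$ theorem}, Theorem~\ref{complexFB} below. Its
proof, the only one we know of, differentiates a composition of four heat flows in
which the nonlinear function $F$ stands between two of the flows. A second
computation of the same kind treats real parameters.

\medskip
\noindent
\textbf{Linearization by independent copies.}
We show that the nested flows can be avoided. Let $\Phi(a)=B(|a_1|,\dots,|a_n|)$,
and let $\xi^1,\dots,\xi^m$ be independent copies of the Gaussian vector $\xi$. We
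prove that
\begin{equation}\label{copies}
\E\,F\bigl(\Phi(T_zf(\xi))\bigr)\le
\E\,F\Bigl(\frac1m\sum_{i=1}^m\Phi(f(\xi^i))\Bigr),
\end{equation}
and the law of large numbers does the rest. Both sides of \eqref{copies} are
ordinary expectations of the single function
\begin{equation}\label{Psi}
\Psi(a^1,\dots,a^m)=F\Bigl(\frac1m\sum_{i=1}^m\Phi(a^i)\Bigr),
\end{equation}
taken over $m$ \emph{equal} copies of $\xi$ on the left and $m$ \emph{independent}
copies on the right. By the classical Gaussian comparison lemma, it is enough to
check a pointwise inequality for the Hessian of $\Psi$, and this Hessian is computed
in one line. The hypothesis of that lemma is linear with constant coefficients, so
it survives mollification. This is why the derivatives of $F$ and $B$ need not be
bounded.

The new step is the reduction \eqref{copies}; the other ingredients have earlier
sources. Inside the comparison lemma we interpolate along the same Gaussian path as
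\cite{Janson,Hu}, and the cancellation in Lemma~\ref{hermite} is the one found
there. For one function and radial $\Psi$, that lemma is due to Eskenazis and
Ivanisvili~\cite{EI}. It can also be seen as a polynomial analogue of Kahane's
inequality for normalized exponentials~\cite{Kahane85}. The smoothing of the modulus
comes from \cite{EI,IK1,IK}. The use of Jensen's inequality and the affine test
functions are as in \cite{IK1,IK}. For links between Slepian's lemma and real
Gaussian inequalities of this type, see Ledoux~\cite{Ledoux}.

\section{Main results}

\noindent
\textbf{Notations.}
A centered Gaussian vector $\xi=(\xi_1,\dots,\xi_n)$ has \emph{standard blocks} if
$\xi_j\sim N(0,\mathrm{Id}_{k_j})$ for each $j$. We fix such a $\xi$; its covariance
may be singular. The Hermite polynomials are
$H_\beta(x)=\E(x+\mathrm{i}\xi_j)^\beta=e^{-\Delta/2}x^\beta$, and the Mehler
transform is the linear map on complex-valued polynomials with
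$T_{z_j}H_\beta=z_j^{|\beta|}H_\beta$. For $z\in\C^n$, functions $f_j$ on
$\R^{k_j}$, and row vectors $w_j\in\C^{k_j}$, we abbreviate
\begin{gather*}
f(\xi)=(f_j(\xi_j))_{j=1}^n,\qquad T_zf(\xi)=(T_{z_j}f_j(\xi_j))_{j=1}^n,\qquad
zw=(z_jw_j)_{j=1}^n,\\
w(\xi)=(w_j\cdot\xi_j)_{j=1}^n,\qquad
Q_{jl}(w)=(\Re w_j)\,\cov(\xi_j,\xi_l)\,(\Re w_l)^T.
\end{gather*}
The dot product is bilinear, and $zw(\xi)$ means $(zw)(\xi)$. We write $DG(a)[v]$ and
$D^2G(a)[v]$ for the first two derivatives of $t\mapsto G(a+tv)$, $t\in\R$, at
$t=0$. Subscripts on $B$ denote partial derivatives, and $\varphi:=F''/F'$. A
function has \emph{polynomial growth} if its absolute value is bounded by a
polynomial.

\medskip

We begin with the case of power functions, which is \cite[Theorem~1]{IK}.

\begin{theorem}[$n$-function complex hypercontractivity]\label{powers}
Fix $\alpha\ge1$, $p_1,\dots,p_n>0$ and $z\in\C^n$. In order that
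\[
\Bigl\|\prod_{j=1}^n|T_{z_j}f_j(\xi_j)|^{p_j}\Bigr\|_{\alpha}\le
\Bigl\|\prod_{j=1}^n|f_j(\xi_j)|^{p_j}\Bigr\|_{1}
\]
for all polynomials $f_j$, it is necessary and sufficient that, for all
$w_j\in\C^{k_j}$,
\begin{equation}\label{localpowers}
\sum_{j,l}\bigl(Q_{jl}(w)-\alpha Q_{jl}(zw)\bigr)\ge
\Re\sum_j\frac{1-z_j^2}{p_j}\,w_j\cdot w_j .
\end{equation}
\end{theorem}

For $n=1$, $p_1=p$, $\alpha=q/p$ and $z_1=\mathrm{i}\sqrt{p-1}$, both sides of
\eqref{localpowers} equal $|\Re w_1|^2-|\Im w_1|^2$, and we recover \eqref{beckner}.
The multifunction Hausdorff--Young inequalities of \cite{IK} correspond to imaginary
$z_j$.

\subsection{The complex $FB$ theorem}

\begin{theorem}[$FB$ complex hypercontractivity]\label{complexFB}
Let $F:[0,\infty)\to\R$ and $B:[0,\infty)^n\to[0,\infty)$ be continuous functions of
polynomial growth. Suppose that in the interior of their domains they are $C^2$, with
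$F'>0$ and $B_1,\dots,B_n>0$, and that
\begin{equation}\label{convex}
(t,y)\mapsto\varphi(t)y^2\quad\text{is convex on }(0,\infty)^2 .
\end{equation}
Let $|z_j|\le1$ for all $j$. Then
\begin{equation}\label{global}
\E\,F\bigl(B(|T_{z_1}f_1(\xi_1)|,\dots,|T_{z_n}f_n(\xi_n)|)\bigr)\le
F\bigl(\E\,B(|f_1(\xi_1)|,\dots,|f_n(\xi_n)|)\bigr)
\end{equation}
for all polynomials $f_j:\R^{k_j}\to\C$ if and only if
\begin{equation}\label{local}
\begin{split}
L(c,w):={}&\sum_{j,l}B_{jl}\,Q_{jl}(w)
-\sum_{j,l}\bigl(B_{jl}+\varphi(B)B_jB_l\bigr)Q_{jl}(zw)\\
&+\sum_j\frac{B_j}{c_j}\bigl(|\Im w_j|^2-|\Im z_jw_j|^2\bigr)\ \ge\ 0
\end{split}
\end{equation}
for all $c\in(0,\infty)^n$ and $w_j\in\C^{k_j}$. Here $B$ and its derivatives are
evaluated at $c$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~13]{IK}, where $F$ and $B$ are smooth and their second
derivatives are bounded by a polynomial. By Taylor's formula such functions have
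polynomial growth. Our hypotheses also admit, with no further argument, the function
$B(c)=c^p$ for $1<p<2$, whose second derivative is unbounded near zero.
\end{remark}

\subsection{The real $FB$ theorem}
For $r_j\in[-1,1]$, the formula
$T_{r_j}f_j(x)=\E f_j(r_jx+(1-r_j^2)^{1/2}\xi_j)$ defines $T_{r_j}$ on bounded
measurable functions. Let $C_1,\dots,C_n,J$ be nondegenerate compact intervals and
$C=C_1\times\dots\times C_n$. The next statement is \cite[Theorem~14]{IK}, in the
form established there in Proposition~1.

\begin{theorem}[$FB$ real hypercontractivity]\label{realFB}
Let $F:J\to\R$ and $B:C\to J$ be $C^2$. Suppose that $F'$ does not vanish and that
$F''(t)y^2/|F'(t)|$ is convex on $J\times\R$. Let $r\in[-1,1]^n$. Then
\begin{equation}\label{globalreal}
\E\,F\bigl(B(T_rf(\xi))\bigr)\le F\bigl(\E\,B(f(\xi))\bigr)
\end{equation}
for all measurable $f_j:\R^{k_j}\to C_j$ if and only if, at every point of $C$,
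\begin{equation}\label{localreal}
\Bigl\{\bigl((1-r_jr_l)F'(B)B_{jl}-r_jr_lF''(B)B_jB_l\bigr)
\cov(\xi_j,\xi_l)\Bigr\}_{j,l=1}^n\ge0 .
\end{equation}
\end{theorem}

Replacing $F$ by $-F$ gives the reverse inequalities.

\subsection{Organization of the paper}
Section~\ref{mainproof} contains the complete proof of Theorem~\ref{complexFB}.
Theorems~\ref{powers} and~\ref{realFB} are obtained in Section~\ref{rest}.

\section{\textbf{Proof of Theorem~\ref{complexFB}}}\label{mainproof}

Our only Gaussian tool is the comparison lemma of Slepian~\cite{Slepian} and
Kahane~\cite{Kahane86}, in the version that allows different means; see
M\"uller~\cite{Muller}, and \cite{DM} for the smoothing. We recall its proof.

\begin{atheorem}[Gaussian comparison]\label{slepian}
Let $U,V$ be centered Gaussian vectors in $\R^d$, let $\mu,\nu\in\R^d$, and let
$G\in C^2(\R^d)$ have polynomial growth. If
\begin{equation}\label{slepianhyp}
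DG(x)[\mu]+\tfrac12\E\,D^2G(x)[U]\le DG(x)[\nu]+\tfrac12\E\,D^2G(x)[V]
\quad\text{for all }x\in\R^d,
\end{equation}
then $\E\,G(\mu+U)\le\E\,G(\nu+V)$.
\end{atheorem}

\begin{proof}
Convolution with a nonnegative, smooth, compactly supported approximate identity
preserves \eqref{slepianhyp}. By dominated convergence we may therefore assume that
the derivatives of $G$ also have polynomial growth. Take $U$ and $V$ independent, and
put $Z_s=(1-s)\mu+s\nu+\sqrt{1-s}\,U+\sqrt{s}\,V$. For $0<s<1$, Gaussian integration
by parts gives
\[
\frac{\mathrm{d}}{\mathrm{d}s}\E\,G(Z_s)
=\E\,DG(Z_s)\Bigl[\nu-\mu+\frac{V}{2\sqrt s}-\frac{U}{2\sqrt{1-s}}\Bigr]
=\E\,h(Z_s),
\]
where $h(x)\ge0$ is the right side of \eqref{slepianhyp} minus the left side.
\end{proof}

The random variables $T_zf(X)$ and $f(Y)$ turn out to be values of one polynomial map
at two Gaussian points, so Theorem~\ref{slepian} applies to them.

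\begin{lemma}\label{hermite}
Let $X,Y$ be Gaussian vectors with standard blocks of the same sizes $k_1,\dots,k_N$.
Let $z\in\C^N$, and let $\Psi:\C^N\to\R$ be a $C^2$ function of polynomial growth.
If
\begin{equation}\label{hermitehyp}
\E\,D^2\Psi(a)[zw(X)]\le\E\,D^2\Psi(a)[w(Y)]
\quad\text{for all }a\in\C^N,\ w_j\in\C^{k_j},
\end{equation}
then $\E\,\Psi(T_zf(X))\le\E\,\Psi(f(Y))$ for all polynomials $f_1,\dots,f_N$.
\end{lemma}

\begin{proof}
If $f_j=\sum b_\beta H_\beta$, put
$g_j(\zeta,\tau)=\sum b_\beta e^{-\tau\Delta/2}\zeta^\beta$, where
$\Delta=\sum_e\partial^2/\partial\zeta_e^2$. The exponential series terminates, so
$g_j$ is a holomorphic polynomial on $\C^{k_j}\times\C$. It satisfies
\begin{equation}\label{caloric}
\partial_\tau g_j+\tfrac12\Delta g_j=0,\qquad g_j(x,1)=f_j(x),\qquad
g_j(z_jx,z_j^2)=T_{z_j}f_j(x),
\end{equation}
the last identity because $\Delta$ lowers the degree by two. Set
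$G(\zeta,\tau)=\Psi\bigl((g_j(\zeta_j,\tau_j))_j\bigr)$ and
\[
\mu=(0,(z_j^2)_j),\qquad U=((z_jX_j)_j,0),\qquad \nu=(0,(1)_j),\qquad V=(Y,0).
\]
Then $G(\mu+U)=\Psi(T_zf(X))$ and $G(\nu+V)=\Psi(f(Y))$. Fix $(\zeta,\tau)$, and let
$a_j$ and $w_j$ be the values of $g_j$ and $\nabla_\zeta g_j$ at $(\zeta_j,\tau_j)$.
Since each $X_j$ is standard, the chain rule gives
\[
DG[\mu]+\tfrac12\E\,D^2G[U]
=D\Psi(a)\Bigl[\bigl(z_j^2(\partial_\tau g_j+\tfrac12\Delta g_j)\bigr)_j\Bigr]
+\tfrac12\E\,D^2\Psi(a)[zw(X)].
\]
The first term on the right vanishes by \eqref{caloric}. In the same way,
$DG[\nu]+\frac12\E\,D^2G[V]=\frac12\E\,D^2\Psi(a)[w(Y)]$. Thus \eqref{slepianhyp}
follows from \eqref{hermitehyp}.
\end{proof}

We now bring in $F$. For $\Phi$ positive and $C^2$ near $a\in\C^n$, define
\[
\Lambda_\Phi(a,w)=\E\Bigl\{D^2\Phi(a)[w(\xi)]-D^2\Phi(a)[zw(\xi)]
-\varphi(\Phi(a))\bigl(D\Phi(a)[zw(\xi)]\bigr)^2\Bigr\}.
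\]

\begin{proposition}\label{main}
Let $F$ be as in Theorem~\ref{complexFB}, let $z\in\C^n$, and let
$\Phi:\C^n\to[0,\infty)$ be continuous and of polynomial growth. Consider two
properties.
\begin{enumerate}
\item\label{G} \textbf{Global:}
$\E\,F(\Phi(T_zf(\xi)))\le F(\E\,\Phi(f(\xi)))$ for all polynomials $f_j$.
\item\label{L} \textbf{Local:} $\Lambda_\Phi(a,w)\ge0$ for all $w$, at every point
$a$ near which $\Phi$ is positive and $C^2$.
\end{enumerate}
Then \eqref{G} implies \eqref{L}. If $\Phi$ is positive and $C^2$ on all of $\C^n$,
the two are equivalent.
\end{proposition}

\begin{proof}
\eqref{G}$\implies$\eqref{L}: Let $W$ be a centered Gaussian vector, and let $G$ be
continuous, of polynomial growth, and $C^2$ near $a$. The second order Taylor
remainder of $G(a+h)$ is $o(|h|^2)$ as $h\to0$, and is $O(|h|^2+|h|^K)$ everywhere
for some $K\ge2$. By dominated convergence,
$\E\,G(a+tW)=G(a)+\frac{t^2}{2}\E\,D^2G(a)[W]+o(t^2)$. Take
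$f_j(x)=a_j+t\,w_j\cdot x$, so that $T_zf(\xi)=a+t\,zw(\xi)$, and expand with
$G=\Phi$ and with $G=F\circ\Phi$:
\begin{equation}\label{taylor}
0\le F\bigl(\E\,\Phi(f(\xi))\bigr)-\E\,F\bigl(\Phi(T_zf(\xi))\bigr)
=\tfrac{t^2}{2}F'(\Phi(a))\,\Lambda_\Phi(a,w)+o(t^2).
\end{equation}

\smallskip
\eqref{L}$\implies$\eqref{G}: Fix $m\ge1$ and define $\Psi$ on $(\C^n)^m$ by
\eqref{Psi}. It is $C^2$ and has polynomial growth. For a point $a=(a^1,\dots,a^m)$
and a direction $v=(v^1,\dots,v^m)$, write $t_i=\Phi(a^i)$, $y_i=D\Phi(a^i)[v^i]$
and $S=\frac1m\sum t_i$. Then
\begin{equation}\label{hessian}
D^2\Psi(a)[v]=F'(S)\Bigl\{\frac1m\sum_{i=1}^mD^2\Phi(a^i)[v^i]
+\varphi(S)\Bigl(\frac1m\sum_{i=1}^my_i\Bigr)^2\Bigr\}.
\end{equation}
The convexity in \eqref{convex} forces $\varphi\ge0$, and it extends to $y=0$ by
continuity. So Jensen's inequality for the points $(t_i,|y_i|)$ bounds the last term
on both sides:
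\begin{equation}\label{sandwich}
0\le\varphi(S)\Bigl(\frac1m\sum_{i=1}^my_i\Bigr)^2
\le\frac1m\sum_{i=1}^m\varphi(t_i)y_i^2 .
\end{equation}

Let $X=(\xi,\dots,\xi)$ and $Y=(\xi^1,\dots,\xi^m)$, where the $\xi^i$ are
independent copies of $\xi$. Both vectors have $N=nm$ standard blocks. We use the
same $z$ and $f$ in each group of $n$ blocks. Given $w=(w^1,\dots,w^m)$, insert into
\eqref{hessian} the lower bound of \eqref{sandwich} when $v^i=w^i(\xi^i)$, and the
upper bound when $v^i=zw^i(\xi)$. Each resulting term involves only one index $i$, so
taking expectations gives
\[
\E\,D^2\Psi(a)[w(Y)]-\E\,D^2\Psi(a)[zw(X)]
\ge\frac{F'(S)}{m}\sum_{i=1}^m\Lambda_\Phi(a^i,w^i)\ge0 .
\]
Lemma~\ref{hermite} now yields \eqref{copies}, that is,
\[
\E\,F\bigl(\Phi(T_zf(\xi))\bigr)\le\E\,F(S_m),\qquad
S_m=\frac1m\sum_{i=1}^m\Phi(f(\xi^i)).
\]
As $m\to\infty$, $S_m\to\E\,\Phi(f(\xi))$ almost surely. Also
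$\|S_m\|_p\le\|\Phi(f(\xi))\|_p<\infty$ for every $p\ge1$, so $F(S_m)$ is bounded in
$L^2$. Hence $\E\,F(S_m)\to F(\E\,\Phi(f(\xi)))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexFB}]
It remains to identify $\Lambda$ with $L$. For $0\le\varepsilon\le1$ let
$\rho(u)=(|u|^2+\varepsilon)^{1/2}$, $u\in\C$, and
$\Phi_\varepsilon(a)=B(\rho(a_1),\dots,\rho(a_n))$. Suppose that all
$c_j:=\rho(a_j)$ are positive. Then $\Phi_\varepsilon$ is $C^2$ near $a$, and it is
positive there because $B(c)>B(c/2)\ge0$. For $u\in\C$,
\[
D\rho(a_j)[u]=\frac{\Re(\bar a_ju)}{c_j},\qquad
D^2\rho(a_j)[u]=\frac{|u|^2-(D\rho(a_j)[u])^2}{c_j}.
\]
Given $v_j\in\C^{k_j}$, put $w_j=\bar a_jv_j/c_j$, so that
$|v_j|^2=|w_j|^2+\varepsilon|v_j|^2/c_j^2$. By the chain rule,
\begin{align*}
D\Phi_\varepsilon(a)[v(\xi)]&=\sum_jB_j(c)\,(\Re w_j)\cdot\xi_j,\\
\E\,D^2\Phi_\varepsilon(a)[v(\xi)]&=\sum_{j,l}B_{jl}(c)\,Q_{jl}(w)
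+\sum_j\frac{B_j(c)}{c_j}\Bigl(|\Im w_j|^2+\frac{\varepsilon|v_j|^2}{c_j^2}\Bigr).
\end{align*}
Replacing $v$ by $zv$ replaces $w$ by $zw$. Therefore
\begin{equation}\label{identity}
\Lambda_{\Phi_\varepsilon}(a,v)=L(c,w)
+\varepsilon\sum_j\frac{B_j(c)}{c_j^3}\,(1-|z_j|^2)\,|v_j|^2 .
\end{equation}

Assume \eqref{global}, which is the global property of $\Phi_0$. Take $\varepsilon=0$
and $a=c\in(0,\infty)^n$, so that $v=w$. Proposition~\ref{main} and \eqref{identity}
give $L(c,w)\ge0$.

Conversely, assume \eqref{local} and take $\varepsilon>0$. Then $\Phi_\varepsilon$ is
positive and $C^2$ everywhere, and $\Lambda_{\Phi_\varepsilon}\ge0$ by
\eqref{identity}. So $\Phi_\varepsilon$ has the global property. As
$\varepsilon\to0$, the functions $\Phi_\varepsilon$ converge pointwise to $\Phi_0$
and are bounded by a fixed polynomial. Dominated convergence gives \eqref{global}.
\end{proof}

\section{\textbf{Proof of Theorems~\ref{powers} and~\ref{realFB}}}\label{rest}

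\begin{proof}[Proof of Theorem~\ref{powers}]
Take $F(t)=t^\alpha$ and $B(c)=\prod c_j^{p_j}$. The function
$\varphi(t)y^2=(\alpha-1)y^2/t$ is convex, $B_j=p_jB/c_j$, and
$B_{jl}=(p_jp_l-\delta_{jl}p_j)B/(c_jc_l)$. Substitute $c_jw_j/p_j$ for $w_j$ in
\eqref{local} and divide by $B$. Since $|\Re u|^2-|\Im u|^2=\Re(u\cdot u)$, the
result is \eqref{localpowers}.

The restriction $|z_j|\le1$ was not used in proving necessity. For sufficiency it is
automatic. Indeed, let $e$ be a real unit vector, and add the two instances of
\eqref{localpowers} with $w_j=e$ and $w_j=\mathrm{i}e$, all other blocks being zero.
This gives $1-\alpha|z_j|^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realFB}]
Passing from $F(t),B,J$ to $F(-t),-B,-J$ changes neither the hypotheses nor
\eqref{globalreal} and \eqref{localreal}, so we may assume $F'>0$. With $z=r$ and real
$w$, the quadratic form of the matrix in \eqref{localreal} at the point $c$ is
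$F'(B(c))\Lambda_B(c,w)$.

Assume \eqref{globalreal}. Take $f_j=c_j+th_j$, where $c$ is an interior point of $C$
and the $h_j$ are bounded with Gaussian mean zero. Expanding as in \eqref{taylor}, we
get
\[
F'(B(c))\,\E\,D^2B(c)[h(\xi)]\ge\E\,D^2(F\circ B)(c)[T_rh(\xi)].
\]
Letting $h_j(x)\to w_j\cdot x$ in Gaussian $L^2$ gives $\Lambda_B(c,w)\ge0$, and this
extends to the boundary of $C$ by continuity.

Assume \eqref{localreal}. We may suppose that the $f_j$ are smooth, with bounded
derivatives of all orders: replace $f_j$ by $T_\delta f_j$, and at the end let
$\delta\uparrow1$, using convergence in Gaussian $L^2$ and the Lipschitz continuity
of $F$ and $B$. In the proof of Lemma~\ref{hermite} take
\[
g_j(\zeta,\tau)=\E\,f_j(\zeta+\sqrt{1-\tau}\,\xi_j),\qquad
\zeta\in\R^{k_j},\quad 0\le\tau\le1 .
\]
These functions take values in $C_j$, have bounded derivatives, and satisfy
\eqref{caloric}. The function $G$ is then defined on the set where all
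$\tau_j\in[0,1]$, and has bounded continuous derivatives up to order two there. The
path $Z_s$ stays in this set, so the proof of Theorem~\ref{slepian} applies with no
convolution. Thus Lemma~\ref{hermite} holds for these $f_j$, with
\eqref{hermitehyp} required only for real $w$ and for $a_j\in C_j$. The argument
\eqref{L}$\implies$\eqref{G} of Proposition~\ref{main}, with $\Phi=B$, now gives
\eqref{globalreal}.
\end{proof}

\end{document}
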